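\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof for Fair and Efficient Allocations\\ under Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhury, Garg and Mehta~\cite{CGM21} considered the division of indivisible goods among $n$ agents with subadditive valuations. They gave a polynomial-time algorithm whose output approximates the optimal $p$-mean welfare within $\mathcal{O}(n)$ and is either $(\tfrac12-\varepsilon)$-EFX or $(1-\varepsilon)$-EFX with bounded charity.

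We give a short, self-contained proof of their theorem. We match agents to goods, and weight the edge $(i,g)$ by $i$'s value for the set of all goods that she does not prefer to $g$. This weight is at least the value of any bundle whose best good is $g$. It is also at most $2n$ times her value in any EF1 allocation that leaves an unenvied pool and gives her at least the value of $g$. These two facts are the whole welfare analysis, for every $p$. A single procedure then supplies both fairness guarantees. The approximation ratios improve from $\tfrac{8(n+1)}{1-2\varepsilon}$ and $\tfrac{4(n+1)}{1-\varepsilon}$ to $2n-1$ and $2n$, and the first allocation is exactly $\tfrac12$-EFX.
\end{abstract}

\section{Introduction}
\label{introduction}

A set $M$ of $m$ indivisible goods is to be divided among $n$ agents. Agent $i$ measures sets of goods by a monotone subadditive valuation $v_i$ and receives a bundle $X_i$. We want the outcome to be both \emph{fair} and \emph{efficient}.

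Envy cannot always be avoided, so fairness is expressed by relaxations of envy-freeness. An allocation is EF1~\cite{Bud11,LMMS04} if any envy for a bundle disappears when a suitable good is deleted from it. It is EFX~\cite{CKM16} if the envy disappears whichever good is deleted. Complete EFX allocations need not exist under subadditive valuations~\cite{AMM26}, but two weaker guarantees can always be met:
\begin{itemize}
\item a complete $\tfrac12$-EFX allocation~\cite{PR18}, in which the EFX comparisons hold up to a factor of two;
\item an EFX allocation with \emph{bounded charity}~\cite{CKMS20}, which leaves aside a pool of fewer than $n$ goods that nobody envies.
\end{itemize}
Efficiency is measured by the $p$-mean $M_p(X)$ of the agents' values. The choices $p=1$, $p=0$ and $p=-\infty$ give social, Nash and max-min welfare.

Chaudhury, Garg and Mehta~\cite{CGM21} proved that either fairness guarantee, relaxed by $\varepsilon$, can be combined in polynomial time with an $\mathcal{O}(n)$ approximation to the optimal $p$-mean. With value queries, the dependence on $n$ is essentially the best possible even without fairness~\cite{BBKS20}. Their algorithm computes a matching and passes it to one of two earlier EFX algorithms, and their analysis follows the matched goods through that second phase. In this paper we show that a different choice of edge weights makes this bookkeeping unnecessary.

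\subsection{Technical Overview}
\label{overview}

We prove the following statement. The fairness notions are defined in Section~\ref{preliminaries}.

\begin{theorem}
\label{main}
Let $n$ agents have subadditive valuations over a set $M$ of $m$ goods, let $p\in[-\infty,1]$ and $\varepsilon>0$, and let $X^*$ be an allocation of maximum $p$-mean welfare. Each of the following can be computed in time polynomial in $n$, $m$ and $1/\varepsilon$:
\begin{itemize}
\item a partition $\langle X_1,\dots,X_n\rangle$ of $M$ that is EF1 and $\tfrac12$-EFX, with $M_p(X)\ge \tfrac{1}{2n-1}\, M_p(X^*)$;
\item a partition $\langle X_1,\dots,X_n,P\rangle$ of $M$ that is EF1 and $(1-\varepsilon)$-EFX with bounded charity, with $M_p(X)\ge \tfrac{1}{2n}\, M_p(X^*)$.
\end{itemize}
\end{theorem}

The main theorem of~\cite{CGM21} is the same statement with $(\tfrac12-\varepsilon)$-EFX in the first item and with the smaller welfare fractions $\tfrac{1-2\varepsilon}{8(n+1)}$ and $\tfrac{1-\varepsilon}{4(n+1)}$.

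The proof rests on one definition. For an agent $i$ and a good $g$, put
\begin{equation}
\label{weights}
L_i(g)=\{h\in M : v_i(h)\le v_i(g)\},\qquad w_i(g)=v_i\big(L_i(g)\big).
\end{equation}
The set $L_i(g)$ contains every bundle whose best good is $g$. Hence the best matching under the weights $w$ is worth at least as much as the optimal allocation. Now suppose that agent $i$ is matched to $g$, and that we pass to a complete EF1 allocation without making her worse off. Each other bundle consists of a part that she does not envy and one more good. If that good lies in $L_i(g)$, she does not envy it either. So $L_i(g)$ is covered by $2n-1$ sets that she does not envy, and she obtains a $\tfrac{1}{2n-1}$ fraction of $w_i(g)$. An unenvied pool adds one set to the cover.

This argument, written out in Section~\ref{welfare}, replaces the entire welfare analysis of~\cite{CGM21}. It does not use the sets of each agent's $n$ best goods, the post-processing of the matching, or the tracking of singleton bundles. It needs no separate calculation for different ranges of $p$, and it does not use EFX at all.

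If the second phase is taken as a black box, as it is in~\cite{CGM21}, the proof ends there. We prove that phase as well, in Section~\ref{extension}. One reason is that the polynomial-time algorithm of~\cite{CKMS20} relaxes all comparisons by a factor $1+\varepsilon$, whereas we want EF1 and the comparison with the pool to be exact. One procedure with a parameter $\alpha$ yields both items of Theorem~\ref{main}, because its pool ends up empty when $\alpha=\tfrac12$.

\subsection{Related Work}
\label{related}

The plan of matching first and then extending fairly is that of~\cite{CGM21}. Matchings whose weights anticipate the value of the remaining goods appear earlier in Garg, Kulkarni and Kulkarni~\cite{GKK20}. Barman, Bhaskar, Krishna and Sundaram~\cite{BBKS20} use repeated matchings to obtain an $8n$-approximation for $p$-means, without fairness. For max-min welfare, the ratio $2n-1$ is due to Khot and Ponnuswami~\cite{KP07}, who guess the optimum and use it to separate large goods from small ones. The weights~\eqref{weights} can be viewed as making such a separation at all thresholds at once. To our knowledge they have not been used for this problem before. Deleting one good from each bundle of an EF1 allocation and applying subadditivity is a familiar step. Barman, Bhaskar and Shah~\cite{BBS20} use it, after a maximum-weight matching, to bound social welfare, and Feige and Fine~\cite{FF26} use it for maximin shares.

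Our second phase is assembled mostly from known ideas. Adding goods to unenvied bundles and rotating bundles along cycles comes from Lipton et al.~\cite{LMMS04}. Minimal envied subsets, and their exchange along a cycle using distinct goods of the pool, come from Chaudhury, Kavitha, Mehlhorn and Sgouritsa~\cite{CKMS20}; see also the champion cycles of Berger et al.~\cite{BCFF22}. The use of subadditivity to place the last goods at a loss of a factor of two goes back to Plaut and Roughgarden~\cite{PR18}. What we add is to rebuild the pool one good at a time, as a spare bundle that agents may swap with. This keeps the exact guarantees within polynomial time. For additive valuations, Lim and Teh~\cite{LT26} combine exact EF1 with $(1-\varepsilon)$-EFX by a different method, without bounding the size of the pool. Their number of updates, like ours, does not depend on the magnitudes of the values.

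For Nash welfare alone, fairness is known to cost only a constant factor under subadditive valuations~\cite{GHL23,FMP24,BS24}. Those results start from a given allocation of high Nash welfare, and so address a different question.

\section{Preliminaries}
\label{preliminaries}

The agents are $[n]=\{1,\dots,n\}$. Every valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ is
\begin{itemize}
\item \emph{normalized}: $v_i(\emptyset)=0$;
\item \emph{monotone}: $v_i(A)\le v_i(B)$ whenever $A\subseteq B$;
\item \emph{subadditive}: $v_i(A\cup B)\le v_i(A)+v_i(B)$ for all $A,B\subseteq M$.
\end{itemize}
We abbreviate $v_i(\{g\})$, $S\cup\{g\}$ and $S\setminus\{g\}$ to $v_i(g)$, $S+g$ and $S-g$. We assume $m\ge n$. Otherwise we add dummy goods that change the value of no set and delete them from the output, which preserves every guarantee. Value queries and arithmetic operations have unit cost.\footnote{This includes the powers and logarithms in the matching step, which~\cite{CGM21} also uses. Their exactness is not essential. A matching whose $p$-mean is within a factor of $2$ of the best gives the ratio $4n$, which still implies the bounds of~\cite{CGM21}.}

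\paragraph{Generalized $p$-mean welfare:} For a vector $x\in\mathbb{R}_{\ge0}^n$ let $M_p(x)=\big(\tfrac1n\sum_i x_i^p\big)^{1/p}$. As usual, $M_0$ is the geometric mean, $M_{-\infty}$ is the minimum, and $M_p(x)=0$ if $p\le0$ and some $x_i$ is zero. The function $M_p$ is nondecreasing in each coordinate and satisfies $M_p(cx)=c\,M_p(x)$ for $c>0$. An \emph{allocation} $X=\langle X_1,\dots,X_n\rangle$ is a tuple of disjoint sets of goods, and $M_p(X)$ denotes the $p$-mean of the values $v_i(X_i)$.

\paragraph{EFX Allocations and Relaxations:} Given an allocation $X$, agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(X_i)$. A set is \emph{unenvied} if no agent envies it.

\begin{definition}
An allocation $X$ is \emph{EF1} if, for all agents $i$ and $j$, deleting at most one good from $X_j$ leaves a set that $i$ does not envy. It is \emph{$\alpha$-EFX} if $v_i(X_i)\ge\alpha\, v_i(X_j-g)$ for all agents $i$ and $j$ and all $g\in X_j$.
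\end{definition}

\begin{definition}
A partition $\langle X_1,\dots,X_n,P\rangle$ of $M$ is \emph{$\alpha$-EFX with bounded charity} if $X$ is $\alpha$-EFX, the \emph{pool} $P$ is unenvied, and $|P|<n$.
\end{definition}

\section{Algorithm}
\label{algorithm}

The first phase gives one good to each agent. The second phase turns this into a fair allocation in which nobody is worse off.

\paragraph{Choosing the first goods:} Compute the weights~\eqref{weights}, and choose distinct goods $y_1,\dots,y_n$ that maximize $M_p\big(w_1(y_1),\dots,w_n(y_n)\big)$.

This is a standard assignment problem. For finite $p$ we maximize the sum of $w_i(y_i)^p$, of $\log w_i(y_i)$, or of $-w_i(y_i)^p$, according as $p>0$, $p=0$ or $p<0$. For $p=-\infty$ we compute a bottleneck matching. When $p\le 0$ we first delete the edges with $w_i(g)=0$. If the agents can then no longer all be matched, every choice has mean zero and any choice will do.

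\paragraph{Allocating the remaining goods:} Apply the following lemma, which is proved in Section~\ref{extension}.

\begin{lemma}
\label{extend}
Given $\alpha\in(0,1)$ and distinct goods $y_1,\dots,y_n$, we can compute in time polynomial in $n$, $m$ and $\tfrac1{1-\alpha}$ a partition $\langle X_1,\dots,X_n,P\rangle$ of $M$ that is EF1 and $\alpha$-EFX with bounded charity, and has $v_i(X_i)\ge v_i(y_i)$ for all $i$. If $\alpha\le\tfrac12$, then $P=\emptyset$.
\end{lemma}

\subsection{The Welfare Guarantee}
\label{welfare}

\begin{lemma}
\label{upper}
The goods chosen in the first phase satisfy $M_p(X^*)\le M_p\big(w_1(y_1),\dots,w_n(y_n)\big)$.
\end{lemma}

\begin{proof}
If $X_i^*\neq\emptyset$, let $g_i^*$ be agent $i$'s most valuable good in $X_i^*$. Since $m\ge n$, we can choose $g_i^*$ for the other agents so that all $n$ goods are distinct. For every $i$ we have $X_i^*\subseteq L_i(g_i^*)$, and so $v_i(X_i^*)\le w_i(g_i^*)$. The claim follows because $M_p$ is monotone and $g_1^*,\dots,g_n^*$ is one of the choices available in the first phase.
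\end{proof}

\begin{lemma}
\label{lower}
Let $\langle X_1,\dots,X_n,P\rangle$ be a partition of $M$ such that $X$ is EF1 and $P$ is unenvied. If $v_i(X_i)\ge v_i(g)$, then $w_i(g)\le 2n\cdot v_i(X_i)$. If moreover $P=\emptyset$, then $w_i(g)\le (2n-1)\cdot v_i(X_i)$.
\end{lemma}

\begin{proof}
Write $L=L_i(g)$ and $u=v_i(X_i)$. Each single good of $L$ is worth at most $u$ to agent $i$. By EF1, for $j\ne i$ the set $L\cap X_j$ consists of a set worth at most $u$ and at most one further good of $L$. Hence $v_i(L\cap X_j)\le 2u$, and by subadditivity
\[
w_i(g)\;\le\; v_i(X_i)+\sum_{j\ne i}v_i(L\cap X_j)+v_i(P)\;\le\;(2n-1)\,u+v_i(P).
\]
The last term is at most $u$, and it vanishes if $P=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Run the two phases with $\alpha=\tfrac12$ for the first item, and with $\alpha=\max\{\tfrac12,1-\varepsilon\}$ for the second. Lemma~\ref{extend} gives the fairness guarantees and the running time. It also allows us to apply Lemma~\ref{lower} with $g=y_i$ to every agent $i$. Together with Lemma~\ref{upper}, this gives
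\[
M_p(X^*)\;\le\; M_p\big(w_1(y_1),\dots,w_n(y_n)\big)\;\le\; 2n\cdot M_p(X).
\]
For the first item $P=\emptyset$, so $2n$ can be replaced by $2n-1$.
\end{proof}

\subsection{The Fairness Guarantee}
\label{extension}

It remains to prove Lemma~\ref{extend}. The following terms refer to the current allocation $X$. Agent $i$ \emph{covets} a set $S$ if $\alpha\,v_i(S)>v_i(X_i)$, and $S$ is \emph{coveted} if some agent covets it. A \emph{core} of a coveted set is an inclusion-wise minimal coveted subset of it. To find one, scan the goods once and delete each good whose deletion leaves the set coveted.

Call a set \emph{safe} if none of its proper subsets is coveted and it becomes unenvied after deleting at most one good. Singletons and unenvied sets are safe. An allocation whose bundles are all safe is $\alpha$-EFX and EF1. As long as no agent's value decreases, safe sets stay safe and unenvied sets stay unenvied.

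\begin{observation}
\label{safe}
Let $B$ be unenvied and let $g$ be a good. If $B+g$ is not coveted, it is safe. If it is coveted, each of its cores is safe.
\end{observation}

\begin{proof}
The set in question has no coveted proper subset, by monotonicity in the first case and by minimality in the second. Deleting $g$ from it leaves a subset of $B$, which is unenvied.
\end{proof}

The procedure is Algorithm~\ref{alg}. An agent who \emph{takes} a set gives up her old bundle, and any goods that nobody then holds become unallocated. A \emph{round} begins at each visit to Step~1.

\begin{algorithm}[ht]
\caption{Fair extension, started from $X_i=\{y_i\}$ for all $i$.}
\label{alg}
\begin{enumerate}
\item Set $P\gets\emptyset$ and $U\gets M\setminus\bigcup_i X_i$.
\item For each $g\in U$ in turn:
\begin{enumerate}
\item Add $g$ to $P$.
\item If $P$ is coveted, find a core of $P$, let an agent who covets the core take it, and go to Step~1.
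\item While some agent $i$ envies $P$, swap $X_i$ and $P$.
\end{enumerate}
\item While there are an unenvied bundle $X_j$ and a good $g\in P$ such that $X_j+g$ is not coveted, move $g$ from $P$ to $X_j$.
\item Let $N=\{j : X_j\text{ is unenvied}\}$. If $|P|<|N|$, return $\langle X_1,\dots,X_n,P\rangle$.
\item Choose distinct goods $g_j\in P$ for $j\in N$.
\begin{itemize}
\item For $j\in N$, let $B_j$ be a core of $X_j+g_j$ and let $f(j)$ be an agent who covets $B_j$.
\item For $j\notin N$, let $B_j=X_j$ and let $f(j)$ be an agent who envies $B_j$.
\end{itemize}
Find a cycle $C$ of the map $f:[n]\to[n]$, possibly a fixed point. Simultaneously for all $j\in C$, let agent $f(j)$ take $B_j$. If $C$ meets $N$, go to Step~1; otherwise go to Step~3.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{extend}]
\emph{Invariant.} We claim that the bundles $X_i$ remain disjoint and safe, and that no agent's value ever decreases. The initial singletons are disjoint and safe. In Step~2 the pool is unenvied just before each good is added. By Observation~\ref{safe}, the core taken in~(b), or else the pool that enters~(c), is safe, and the swaps in~(c) only permute safe sets. Step~3 creates safe bundles by the same observation.

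In Step~5 each set $X_j+g_j$ with $j\in N$ is coveted, because Step~3 has finished. So the sets $B_j$ exist. They are disjoint, and they are safe by Observation~\ref{safe} and the invariant. Since $f$ permutes $C$, the agents who receive the sets $B_j$ with $j\in C$ are exactly those who give up the bundles $X_j$ with $j\in C$, so the bundles stay disjoint. Finally, in every step an agent either adds a good to her bundle or replaces it by a set that she envies. This proves the claim.

\smallskip
\emph{Output.} When Step~2 finishes, $\langle X_1,\dots,X_n,P\rangle$ is a partition of $M$ and $P$ is unenvied. Both facts persist until the round ends, since in the meantime goods only move from $P$ to bundles and bundles are permuted. Thus the output is EF1 and $\alpha$-EFX, has $v_i(X_i)\ge v_i(y_i)$, and has an unenvied pool with $|P|<|N|\le n$. In particular, some bundle $X_j$ is unenvied. If $\alpha\le\tfrac12$ and $g\in P$, then
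\[
\alpha\,v_i(X_j+g)\le\tfrac12\big(v_i(X_j)+v_i(P)\big)\le v_i(X_i)\qquad\text{for all } i,
\]
so Step~3 would not have finished. Hence $P=\emptyset$ when $\alpha\le\tfrac12$.

\smallskip
\emph{Running time.} Within a round, at most $m$ goods are added in Step~2(a) and at most $m$ are moved in Step~3. Every other update, except one that ends the round, permutes the sets $X_1,\dots,X_n,P$ and makes some agent strictly better off. An agent can improve at most $n$ times among $n+1$ fixed sets, so at most $n^2$ such permutations occur in a row. A round therefore has $\mathcal{O}(mn^2)$ updates, each of which takes polynomial time.

Every round except the last ends with some agent taking a set that she covets. Fix an agent $i$, and consider her values just after the occasions on which she does so. They are positive, and each exceeds the previous one by a factor greater than $1/\alpha$. By monotonicity and subadditivity, each lies in one of the $m$ intervals $[v_i(g),\,m\cdot v_i(g)]$, namely the one for the best good $g$ in her bundle. One such interval contains at most $1+\log_{1/\alpha}m\le 1+\tfrac{\ln m}{1-\alpha}$ of these values. Hence there are at most $1+nm\big(1+\tfrac{\ln m}{1-\alpha}\big)$ rounds.
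\end{proof}

\noindent\textbf{Remark:} Apart from the matching computation, the proof uses only that $M_p$ is monotone and homogeneous. It therefore gives the same ratios for weighted $p$-means and for weighted Nash welfare, which are also considered in~\cite{CGM21}. One multiplies agent $i$'s term in the assignment problem by her weight.

\end{document}
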